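\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1pt}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\allowdisplaybreaks
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.6em,itemsep=4pt,topsep=5pt,parsep=0pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}x}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip\noindent\ignorespaces}
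\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Regularity for the Navier--Stokes equations under an endpoint condition on one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We prove that a suitable weak solution of the three-dimensional
Navier--Stokes equations is regular wherever one velocity component is
small, uniformly in time, in the scale-invariant space
$\dot B^{3/a-1}_{a,\infty}$ for some $1\le a<2$. The threshold depends
only on $a$, and the other two components need only have finite local
energy. In particular, it suffices that $\nabla u_3$ be small in
$L^\infty_tL^{3/2,\infty}_x$. It follows that at a blow-up time no
component can tend to zero in a critical Sobolev space of order greater
than $1/2$. In $\dot H^{1/2}$, Chemin, Gallagher and Zhang obtained
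such a statement with a logarithmic loss. The proof couples an $L^s$
estimate for one vorticity component with a dyadic estimate for $u_3$,
in which the superlevel sets of that vorticity select the frequencies.
\end{abstract}

\vspace*{10pt}
\tableofcontents

\section{Introduction}
\subsection{Partial component conditions}
We consider the incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
    \partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0
\end{equation}
in three space dimensions. It is invariant under
$u(x,t)\mapsto\lambda u(\lambda x,\lambda^2t)$, and a norm is called
critical if this map preserves it. A critical bound on the whole
velocity prevents singularities in many cases. The theorem of
Escauriaza, Seregin and \v Sver\'ak \cite{ESS} shows this for
$L^\infty_tL^3_x$. Since the work of Neustupa and Penel \cite{NP}, it
has been asked whether a bound on a single component $u\cdot e$ has the
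same effect.

The question has a stationary counterpart. Liu and Luo \cite{LiuLuo}
recently proved that a steady flow in $\R^3$ with finite Dirichlet
integral and zero limit at infinity is trivial once
$u_3\in L^{3/2,\infty}$. They control the pressure through the third
momentum equation, and they compare their theorem with the critical
one-component criteria for \eqref{eq:NS}. Those criteria all require a
norm of $u\cdot e$ to be integrable in time to a finite power. Our
subject is the remaining case, in which the hypothesis is uniform in
time, as it is for a steady flow and as it is in \cite{ESS}.

\subsection{One-component criteria and the endpoint in time}
Let $T^*<\infty$ be the lifespan of a strong solution on $\R^3$, and
let $e$ be a unit vector. Chemin and Zhang \cite{CZ} proved that
\begin{equation}\label{eq:CZ}
    \int_0^{T^*}\norm{u(t)\cdot e}{\dot H^{1/2+2/\gamma}}^\gamma\,\mathrm{d}t=\infty
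\end{equation}
for $4<\gamma<6$, under an integrability assumption on the initial
vorticity. The papers \cite{CZZ,HLLZ,CGZ} reached every
$\gamma\in[2,\infty)$. Luo, Yin and Zheng \cite{LYZ} and Guo, Xiong and
Zhao \cite{GXZ} replaced the Sobolev norm by Besov norms, and
\cite{GXZ} also removes the assumption on the vorticity. In the
Lebesgue scale, Chae and Wolf \cite{CW} treated $u_3\in L^\gamma_tL^q_x$
with $2/\gamma+3/q<1$. Wang, Wu and Zhang \cite{WWZ} reached the
critical line for $3<q<\infty$, with the Lorentz space $L^{\gamma,1}$
in time.

The case $\gamma=\infty$ was raised by Chemin, Gallagher and Zhang
\cite{CGZ}. They asked for a one-component form of \cite{ESS}, and
pointed out that the theory for a small component, which would be its
first step, is itself missing. They proved that
\begin{equation}\label{eq:CGZ}
    \sup_{t\le t'<T^*}\norm{u(t')\cdot e}{\dot H^{1/2}}
       \ge c_0\log^{-1/2}\Bigl(\mathrm{e}+\frac{\norm{u(t)}{L^2}^4}{T^*-t}\Bigr).
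\end{equation}
The right-hand side tends to zero as $t\to T^*$. They also obtained a
constant lower bound in a logarithmically strengthened norm, which is
no longer critical; see also Houamed \cite{Houamed}. These results
leave room for a singularity at which one component tends to zero in
critical norms.

There is a similar gap in the local theory. Kukavica, Rusin and Ziane
\cite{KRZ} showed that a small scaled norm of $u_3$ implies regularity,
but with a threshold that depends on a scaled bound for the full
velocity and the pressure. See \cite{KangNguyen,Yu} for later work in
this direction.

\subsection{Two main theorems}
Let $(\Delta_j)_{j\ge0}$ be a radial Littlewood--Paley decomposition of
$\R^3$. For a time interval $I$, a function $W\in L^\infty(I;L^2(\R^3))$
and $1\le a\le\infty$, put
\begin{equation}\label{eq:seminorm}
    [W]_{a,I}=\limsup_{j\to\infty}\ \esssup_{t\in I}\
        2^{j(3/a-1)}\norm{\Delta_jW(t)}{L^a}.
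\end{equation}
This quantity is at most the critical norm of $W$ in
$L^\infty(I;\dot B^{3/a-1}_{a,\infty})$, and it ignores any finite
range of frequencies. Suitable weak solutions are understood in the
sense of \cite{CKN,Lin}. A point is regular if $u$ is essentially
bounded near it. We write
$Q_\varrho(x_0,t_0)=B_\varrho(x_0)\times(t_0-\varrho^2,t_0)$.

\begin{theorem}[Local criterion]\label{thm:local}
For each $1\le a<2$ there is $\eps_a>0$ with the following property.
Let $(u,p)$ be a suitable weak solution of \eqref{eq:NS} in an open set
$\mathcal O\subset\R^3\times\R$, let $(x_0,t_0)\in\mathcal O$, and let
$e$ be a unit vector. Suppose that $u\cdot e=W$ on some cylinder
$Q_\varrho(x_0,t_0)\subset\mathcal O$, where
$W\in L^\infty(I;L^2(\R^3))$, $I=(t_0-\varrho^2,t_0)$, and
\begin{equation}\label{eq:hyp}
    [W]_{a,I}\le\eps_a.
\end{equation}
Then $(x_0,t_0)$ is a regular point.
\end{theorem}

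For the Cauchy problem this gives a lower bound with no logarithm.

\begin{theorem}[Lower bound at blow-up]\label{thm:global}
Let $u$ be the maximal strong solution of \eqref{eq:NS} with
divergence-free initial data in $H^1(\R^3)$, and suppose that
$T^*<\infty$. Then, for every unit vector $e$ and every $1\le a<2$,
\begin{equation}\label{eq:lower}
    [u\cdot e]_{a,(t,T^*)}>\eps_a\qquad\text{for all }0\le t<T^*.
\end{equation}
In particular,
\begin{equation*}
    \limsup_{t\to T^*}\norm{u(t)\cdot e}{\dot B^{3/a-1}_{a,\infty}}\ge\eps_a.
\end{equation*}
\end{theorem}

To our knowledge, these are the first one-component criteria in a
critical space $L^\infty_tX$ with $X$ an isotropic Sobolev or Besov
space and with a threshold independent of the solution.

\begin{remark}\label{rem:comparison}
\leavevmode\par
\begin{enumerate}
\item The theorems apply to each critical Sobolev space
$\dot W^{\sigma,3/(1+\sigma)}$ with $1/2<\sigma<2$, since it embeds in
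the Besov space with $a=3/(1+\sigma)$. The space $\dot H^{1/2}$ in
\eqref{eq:CGZ} is the limit $\sigma=1/2$ of this family.

\item The Besov spaces contain $|x|^{-1}$, which is locally neither in
$\dot H^{1/2}$ nor in $L^3$. Corollary~\ref{cor:gradient} shows that
smallness of $\nabla u_3$ in $L^\infty_tL^{3/2,\infty}_x$ is
sufficient.

\item We do not reach $\dot H^{1/2}$ or $L^3$, and we do not remove the
smallness assumption. Nothing is claimed here about the stationary
Liouville problem.
\end{enumerate}
\end{remark}

\subsection{Main ideas of the proofs}
After a rotation, $e=e_3$. We use the notation
\begin{equation}\label{eq:notation}
    x=(x_h,z),\quad u=(u_h,w),\quad \omega=\curl u,\quad
    \eta=\omega_3=\partial_1u_2-\partial_2u_1.
\end{equation}
Following Chemin and Zhang \cite{CZ}, and \cite{CZZ,HLLZ}, we take
$\eta$ and $w$ as unknowns, recover $u_h$ from them on horizontal
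planes, and estimate $\eta$ in $L^s$ with $s<2$. The equations are
\begin{align}
    (\partial_t+u\cdot\nabla-\Delta)\eta&=\omega\cdot\nabla w,\label{eq:intro-eta}\\
    (\partial_t+u\cdot\nabla-\Delta)w&=-\partial_zp,\qquad
    -\Delta p=2\,\partial_zu\cdot\nabla w-2\det\nabla_hu_h.\label{eq:intro-w}
\end{align}
When $\gamma=\infty$, the critical terms cannot be left to Gronwall's
inequality. They must be absorbed by the dissipation, whose main part is
$D=\int|\eta|^{s-2}|\nabla\eta|^2\dd$. There are two obstacles.

The first is the shear $\partial_zu_h$ contained in $\omega$. An $L^2$
estimate places it in $\dot H^1$ on horizontal planes, which just fails
to embed in $L^\infty$. This is the source of the logarithm in
\eqref{eq:CGZ}. For $s<2$, however, $D$ controls $\nabla\eta$ in a
Lorentz space $L^{m,s}$ with $m<2$. The planar Biot--Savart law then
bounds each dyadic block of $u$ in $L^\infty$ without loss. If $a<s$,
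all terms containing a factor $w$ obey one bilinear estimate.

The second obstacle is $\det\nabla_hu_h$. It contains no factor $w$ and
is quadratic, whereas $D$ has degree $s<2$. It can be absorbed at
frequency $2^j$ only if the part of $\eta$ above the height $4^j$ is of
bounded size at the scale $2^{-j}$. We measure that part by
\begin{equation*}
    H_j=2^{-j(2s-3)}\int\Phi_{4^j}(\eta)\dd,
\end{equation*}
where $\Phi_\lambda$ is a convex truncation of $|\eta|^s$ at height
$\lambda$. If $H_j\le2$, we can use \eqref{eq:intro-w}. If $H_j\ge1$,
then $D$ is large enough to dominate the $j$th block of $w$ by
\eqref{eq:hyp} alone. The two regimes are joined in the functional
\begin{equation}\label{eq:intro-functional}
    \int|\eta|^s\dd+\sum_j\chi(H_j)\,2^{j(2s-3)}
        \bigl(2^{j(3/r-1)}\norm{\Delta_jw}{L^r}\bigr)^s,
\end{equation}
where $\chi$ is a cutoff and $m<r<2$. The time derivative of $\chi(H_j)$
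is computed from \eqref{eq:intro-eta}, and it costs only a small
multiple of the dissipation.

Splitting frequencies at a threshold that depends on the solution
recalls the dissipation wavenumber of Cheskidov and Shvydkoy
\cite{CS2}. They also used a high-frequency quantity like
\eqref{eq:seminorm} for the full velocity \cite{CS1}. Here the threshold
is defined through convex integrals of $\eta$, so that it can be
differentiated in time without estimating the transport term.

Section~\ref{sec:prelim} contains the function-space lemmas, and
Section~\ref{sec:apriori} the estimate for
\eqref{eq:intro-functional}. The two theorems are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:consequences} gives
corollaries and locates the restriction $a<2$.

\section{Preliminaries}\label{sec:prelim}
We abbreviate $\norm{f}{q}=\norm{f}{L^q(\R^3)}$ and $f_j=\Delta_jf$,
and $q'$ is the conjugate exponent of $q$. In particular, $u_j$ and
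$u_k$ denote dyadic blocks in Sections~\ref{sec:prelim}
and~\ref{sec:apriori}. The constants $C$, $c$, and those implied by
$\lesssim$ depend only on $a$.

\subsection{Exponents and dyadic blocks}
Bernstein's inequality gives $[W]_{b,I}\lesssim[W]_{a,I}$ for $a\le b$.
We may therefore assume that $a\ge7/4$. Fix $s$ and $r$ with
\begin{equation}\label{eq:exponents}
    \frac74\le a<s<m:=\frac{3s}{s+1}<r<2,
\end{equation}
and set
\begin{equation}\label{eq:kappa}
    \kappa=2s-3,\qquad \mu=2-\frac1s,\qquad \tau=2-\frac3a+\frac1s.
\end{equation}
Then $1/2<\kappa<1$, $\mu s=\kappa+2$, and $0<\tau<1$. Fix also
$\delta>0$ with
\begin{equation}\label{eq:delta}
    2\delta<\min\Bigl\{\frac14,\ 2-\frac3a,\ 1-\tau,\ 2s+\frac3r-5\Bigr\}.
\end{equation}
All four numbers are positive by \eqref{eq:exponents}.

The envelope of a bounded nonnegative sequence $(d_k)_{k\ge0}$ is
$d_j^*=\sup_k2^{-\delta|j-k|}d_k$. It satisfies
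\begin{equation}\label{eq:envelope}
    d_k\le d_k^*\le2^{\delta|j-k|}d_j^*,\qquad
    \sum_j(d_j^*)^s\lesssim\sum_jd_j^s,\qquad
    \limsup_{j\to\infty}d_j^*=\limsup_{j\to\infty}d_j.
\end{equation}

The symbol of $\Delta_0$ is supported in $|\xi|\le2$, and for $j\ge1$
that of $\Delta_j$ is supported in $2^{j-1}\le|\xi|\le2^{j+1}$. Hence
$\Delta_j(f_kg_l)$ vanishes unless $\max\{k,l\}\ge j-3$ and
\begin{equation}\label{eq:support}
    \text{either}\quad k,l\le j+5,\qquad
    \text{or}\quad k,l>j\ \text{ and }\ |k-l|\le3.
\end{equation}
We use Bernstein's inequalities freely, together with the commutator
bound
\begin{equation}\label{eq:commutator}
    \norm{\Delta_j(\phi f)-\phi\Delta_jf}{q}
        \lesssim2^{-j}\norm{\nabla\phi}{\infty}\norm{f}{q};
\end{equation}
see \cite[Chapter~2]{BCD}.

\subsection{Recovery of the velocity}
\begin{lemma}\label{lem:planar}
Let $u\in C_c^\infty(\R^3)$ be divergence-free, and put
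$V=(\eta,\partial_zw)$. For $k\ge0$ and $1<q<\infty$,
\begin{align}
    \norm{\Delta_k\nabla_hu_h}{q}&\le C_q\norm{V_k}{q},\label{eq:CZplane}\\
    \norm{u_k}{\infty}&\lesssim2^{k(3/r-1)}
        \bigl(\norm{\eta_k}{r}+2^k\norm{w_k}{r}\bigr).\label{eq:BS}
\end{align}
\end{lemma}
\begin{proof}
On each horizontal plane, $\Delta_ku_h$ is a Schwartz field with curl
$\eta_k$ and divergence $-\partial_zw_k$. The planar
Calder\'on--Zygmund inequality, integrated in $z$, gives
\eqref{eq:CZplane}. Since $r<2$, Sobolev's inequality in the plane
applies with $1/r^*=1/r-1/2$. Combined with Bernstein's inequality in
$x_h$, it gives
\begin{equation*}
    \norm{\Delta_ku_h(\cdot,z)}{L^\infty(\R^2)}
       \lesssim2^{2k/r^*}\norm{\Delta_ku_h(\cdot,z)}{L^{r^*}(\R^2)}
       \lesssim2^{k(2/r-1)}\norm{V_k(\cdot,z)}{L^r(\R^2)}.
\end{equation*}
Take the $L^r$ norm in $z$. Bernstein's inequality on vertical lines
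costs a further factor $2^{k/r}$ and proves \eqref{eq:BS} for $u_h$.
For $w$, \eqref{eq:BS} is Bernstein's inequality in $\R^3$.
\end{proof}

\subsection{Estimates by the dissipation}
Let $f$ be a real Schwartz function, $1<q<2$, and $\lambda\ge0$. Then
\begin{equation}\label{eq:parts}
    -\int\Delta f\,\sgn(f)\bigl(|f|^{q-1}-\lambda^{q-1}\bigr)_+\dd
       =(q-1)\int_{\{|f|>\lambda\}}|f|^{q-2}|\nabla f|^2\dd.
\end{equation}
For $\lambda>0$ this is the chain rule for Lipschitz functions. The case
$\lambda=0$ follows by letting $\lambda\downarrow0$, and the last
integral is then finite. Accordingly, for $\eta\in C_c^\infty(\R^3)$ we
define
\begin{equation}\label{eq:D}
    D=\int_{\{\eta\ne0\}}|\eta|^{s-2}|\nabla\eta|^2\dd,\qquad
    G^\lambda=\sgn(\eta)\bigl(|\eta|^{s-1}-\lambda^{s-1}\bigr)_+.
\end{equation}

\begin{lemma}\label{lem:dissipation}
For $\eta\in C_c^\infty(\R^3)$, and uniformly in $\lambda\ge0$,
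\begin{align}
    \int|\eta|^{3s}\dd&\lesssim D^3,\label{eq:sobolev}\\
    \sum_{j\ge1}\bigl(2^{j(3/r-1/s)}\norm{\eta_j}{r}\bigr)^s&\lesssim D,\label{eq:eta-besov}\\
    \sum_{j\ge1}\bigl(2^{j\tau}\|\Delta_jG^\lambda\|_{a'}\bigr)^{s'}&\lesssim D.\label{eq:G-besov}
\end{align}
\end{lemma}
\begin{proof}
Put $f=\sgn(\eta)|\eta|^{s/2}$. By truncation, $f\in H^1$ and
$\norm{\nabla f}{2}^2=s^2D/4$. Thus \eqref{eq:sobolev} is Sobolev's
inequality.

Next, $|\nabla\eta|=(2/s)|f|^{2/s-1}|\nabla f|$ almost everywhere, and
\begin{equation*}
    \frac1m=\frac16\Bigl(\frac2s-1\Bigr)+\frac12,\qquad
    \frac1s=\frac12\Bigl(\frac2s-1\Bigr)+\frac12.
\end{equation*}
The H\"older and Sobolev inequalities in Lorentz spaces \cite{ONeil}
give
\begin{equation*}
    \norm{\nabla\eta}{L^{m,s}}
       \lesssim\norm{f}{L^{6,2}}^{2/s-1}\norm{\nabla f}{2}\lesssim D^{1/s}.
\end{equation*}
For $1<q<r$ we have
$\sup_j2^{j(3/r-3/q)}\norm{g_j}{r}\lesssim\norm{g}{q}$. Real
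interpolation between two values of $q$ on either side of $m$
\cite[Theorems~5.3.1 and~5.6.1]{BL} yields
\begin{equation*}
    \sum_j\bigl(2^{j(3/r-3/m)}\norm{g_j}{r}\bigr)^s\lesssim\norm{g}{L^{m,s}}^s.
\end{equation*}
Take $g=\nabla\eta$. Since $3/m=1+1/s$ and
$\norm{\eta_j}{r}\lesssim2^{-j}\norm{\nabla\eta_j}{r}$ for $j\ge1$, we
obtain \eqref{eq:eta-besov}.

Finally, let $\beta=2/s'\in(0,1)$ and $q=\beta a'$. The inequality
$a<s$ gives $q>2$, and $a'\le7/3$ gives $q<6$. Hence $\theta=3/q-1/2$
lies in $(0,1)$, and $\beta\theta=\tau$. The function $G^\lambda$ is a
$1$-Lipschitz function of $\sgn(f)|f|^\beta$, so
\begin{equation*}
    |G^\lambda(x+h)-G^\lambda(x)|\le2|f(x+h)-f(x)|^\beta.
\end{equation*}
Because $\beta s'=2$, it follows that
\begin{equation*}
    \int\Bigl(\frac{\|G^\lambda(\cdot+h)-G^\lambda\|_{a'}}{|h|^\tau}\Bigr)^{s'}
        \frac{\mathrm{d}h}{|h|^3}
    \lesssim\int\Bigl(\frac{\norm{f(\cdot+h)-f}{q}}{|h|^\theta}\Bigr)^{2}
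        \frac{\mathrm{d}h}{|h|^3}.
\end{equation*}
By the description of Besov norms through differences
\cite[Theorem~2.36]{BCD}, the left side dominates the sum in
\eqref{eq:G-besov}. The right side is at most $CD$, since
$\dot H^1\subset\dot B^\theta_{q,2}$.
\end{proof}

\subsection{Suitable weak solutions}
A suitable weak solution has $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and
$p\in L^{3/2}$ locally. It solves \eqref{eq:NS} in distributions and
satisfies the local energy inequality. We recall three known facts.

\begin{lemma}[\cite{CKN,Lin,Serrin}]\label{lem:known}
Let $(u,p)$ be a suitable weak solution in $\mathcal O$.
\begin{enumerate}
\item The singular points form a relatively closed set of
one-dimensional parabolic Hausdorff measure zero.
\item There is an absolute $\eps_0>0$ such that, if
$\overline{Q_\varrho}\subset\mathcal O$ and
$\varrho^{-2}\iint_{Q_\varrho}(|u|^3+|p|^{3/2})<\eps_0$, then
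$|u|\le C/\varrho$ in $Q_{\varrho/2}$.
\item All spatial derivatives of $u$ are locally bounded on the set of
regular points.
\end{enumerate}
\end{lemma}

We also need a standard consequence of (ii).

\begin{lemma}\label{lem:backward}
If $(x_0,t_0)\in\mathcal O$ and $u$ is bounded in some $Q_R(x_0,t_0)$,
then $(x_0,t_0)$ is regular.
\end{lemma}
\begin{proof}
We may assume that $\overline{Q_R}\subset\mathcal O$. In $Q_R$ write
$p=p^1+p^2$, where
$p^1=(-\Delta)^{-1}\Div\Div(\ind_{B_R}u\otimes u)\in L^\infty_tL^3_x$.
The function $p^2$ is harmonic in $x$, so it lies in
$L^{3/2}_tL^\infty_x(Q_{R/2})$. The quantity in
Lemma~\ref{lem:known}(ii) is therefore $O(\varrho)$ as $\varrho\to0$.
Fix a small $\varrho$ for which it is below $\eps_0$. It stays below
$\eps_0$ on $Q_\varrho(x_0,t_0+h)$ for small $h>0$, and
$Q_{\varrho/2}(x_0,t_0+h)$ is a neighborhood of $(x_0,t_0)$.
\end{proof}

\section{The a priori estimate}\label{sec:apriori}
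Localization will produce a compactly supported solution of
\begin{equation}\label{eq:forced}
    \partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=F,\qquad\Div u=0
    \quad\text{in }\R^3\times I,\quad I=(t_1,T),
\end{equation}
on a bounded interval $I$. This section is devoted to the following
statement.

\begin{proposition}\label{prop:main}
There is $\eps\in(0,1/2)$, depending only on $a$, with the following
property. Let $u$, $p$, $F$ solve \eqref{eq:forced} and be supported in
a fixed ball. Assume that $u$ is locally absolutely continuous from
$[t_1,T)$ into $H^n$ for every $n$, and that
\begin{equation*}
    u\in L^\infty(I;L^2),\qquad F\in L^1(I;H^3),\qquad [w]_{a,I}\le\eps.
\end{equation*}
Then $u$ is bounded on $\R^3\times I$.
\end{proposition}

We keep these assumptions throughout the section and choose $\eps$ at
the end. Define
\begin{equation}\label{eq:sequences}
\begin{aligned}
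    \alpha_j&=\sup_{t\in I}2^{j(3/a-1)}\norm{w_j(t)}{a},&
    y_j(t)&=2^{j(3/r-1)}\norm{w_j}{r},\\
    d_j(t)&=2^{j(3/r-1/s)}\norm{\eta_j}{r}+2^{j\mu}y_j,\qquad&
    X(t)&=\sum_{j\ge0}d_j^s.
\end{aligned}
\end{equation}
The energy bound and the compact support make each $\alpha_j$ finite.
By \eqref{eq:envelope} and Bernstein's inequality, there is $J\ge1$
such that
\begin{equation}\label{eq:J}
    \alpha_j^*\le2\eps\le1,\qquad y_j(t)\lesssim\eps
    \qquad(j>J,\ t\in I).
\end{equation}
The letter $K$ denotes constants that may depend on the solution, on
$J$ and on $\eps$, but not on $t$, $j$ or $\lambda$. We put
$N(t)=1+\norm{F(t)}{H^3}$, so that $N\in L^1(I)$.

Each fixed block of $u$ is bounded in $L^r$, uniformly in time. Hence
\eqref{eq:eta-besov} gives
\begin{equation}\label{eq:X}
    X\le C(D+Y)+K,\qquad Y(t):=\sum_{j>J}(2^{j\mu}y_j)^s.
\end{equation}
Lemma~\ref{lem:planar} and Bernstein's inequality give, for $k\ge0$ and
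$r\le q\le\infty$,
\begin{equation}\label{eq:blocks}
    2^k\norm{u_k}{\infty}+\norm{\nabla u_k}{\infty}\lesssim2^{k/s}d_k,
    \qquad \norm{V_k}{q}\lesssim2^{k(1/s-3/q)}d_k.
\end{equation}

\subsection{A bilinear estimate}
\begin{lemma}\label{lem:bilinear}
Fix $t\in I$, and let $b=\sum_{k\ge0}b^k$. Assume that each $b^k$ is
divergence-free, has its spectrum in the support of the symbol of
$\Delta_k$, and satisfies $\|b^k\|_\infty\lesssim2^{k/s}d_k$. Then
\begin{equation}\label{eq:bilinear}
    \norm{\Delta_j(b\cdot\nabla w)}{a}\lesssim2^{j\tau}\alpha_j^*d_j^*
    \qquad(j\ge0).
\end{equation}
\end{lemma}
\begin{proof}
Since $b^k\cdot\nabla w_l=\Div(w_lb^k)$, we have
\begin{equation*}
    \|\Delta_j(b^k\cdot\nabla w_l)\|_a
       \lesssim\min\{1,2^{j-l}\}\,2^{k/s}d_k\,2^{l(2-3/a)}\alpha_l.
\end{equation*}
We sum over the two ranges in \eqref{eq:support}. Both $1/s$ and
$2-3/a$ exceed $\delta$, and their sum is $\tau$. By
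\eqref{eq:envelope}, the first range therefore contributes at most
$C2^{j\tau}\alpha_j^*d_j^*$. The second contributes at most
\begin{equation*}
    C2^{j\tau}\alpha_j^*d_j^*\sum_{k>j}2^{(k-j)(\tau-1+2\delta)},
\end{equation*}
and this series converges by \eqref{eq:delta}.
\end{proof}

By \eqref{eq:blocks}, the lemma applies to $b=\omega$, to
$b=\partial_zu$, and to $b=2^j\sum_{k>j}u_k$.

\subsection{The vertical vorticity and its superlevel sets}
For $\lambda\ge0$, let
\begin{equation*}
    \Phi_\lambda(\xi)=s\int_0^{|\xi|}(\sigma^{s-1}-\lambda^{s-1})_+\,\mathrm{d}\sigma,
    \qquad A_\lambda(t)=\int\Phi_\lambda(\eta)\dd.
\end{equation*}
We write $A=A_0=\int|\eta|^s\dd$. The function $\Phi_\lambda$ is
nonincreasing in $\lambda$, and
\begin{equation}\label{eq:Phi}
    c|\xi|^s\ind_{\{|\xi|>2\lambda\}}\le\Phi_\lambda(\xi)
        \le|\xi|^s\ind_{\{|\xi|>\lambda\}}.
\end{equation}

\begin{lemma}\label{lem:vorticity}
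Each $A_\lambda$ is locally absolutely continuous on $[t_1,T)$. For
almost every $t$,
\begin{align}
    A'+s(s-1)D&\le C\eps(D+X)+KN(1+A),\label{eq:A}\\
    |A_\lambda'|&\le C(D+X)+KN(1+A).\label{eq:Alambda}
\end{align}
\end{lemma}
\begin{proof}
The third component of the vorticity equation is
\begin{equation*}
    \partial_t\eta+u\cdot\nabla\eta-\Delta\eta
       =\omega\cdot\nabla w+e_3\cdot\curl F.
\end{equation*}
Since $\Phi_\lambda\in C^1$, we may test it with
$\Phi_\lambda'(\eta)=sG^\lambda$. The transport term integrates to
zero, and \eqref{eq:parts} gives
\begin{equation}\label{eq:level-identity}
    A_\lambda'+s(s-1)\int_{\{|\eta|>\lambda\}}|\eta|^{s-2}|\nabla\eta|^2\dd
       =s\int(\omega\cdot\nabla w+e_3\cdot\curl F)\,G^\lambda\dd.
\end{equation}
We have $\|G^\lambda\|_{s'}\le A^{1/s'}$, so the force contributes at
most $KN(1+A)$. Only neighboring blocks interact in an $L^2$ pairing.
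Hence Lemma~\ref{lem:bilinear} gives
\begin{equation*}
    \Bigl|\int(\omega\cdot\nabla w)\,G^\lambda\dd\Bigr|
       \lesssim\sum_{j\ge0}\alpha_j^*d_j^*\,2^{j\tau}\|\Delta_jG^\lambda\|_{a'}.
\end{equation*}
By \eqref{eq:J}, \eqref{eq:envelope} and \eqref{eq:G-besov}, the terms
with $j>J$ add up to at most $C\eps X^{1/s}D^{1/s'}$. Since $a'>s'$,
Bernstein's inequality bounds the remaining terms by
$KX^{1/s}A^{1/s'}\le\eps X+KA$. The right side of
\eqref{eq:level-identity} is thus at most $C\eps(D+X)+KN(1+A)$ in
absolute value. Both assertions follow.
\end{proof}

The frequencies are selected by the dimensionless quantities
\begin{equation}\label{eq:H}
    H_j(t)=2^{-j\kappa}A_{4^j}(t).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Let $t\in I$.
\begin{enumerate}
\item If $H_j\ge1$, then $2^{j\mu s}\lesssim D$.
\item If $j>J$ and $H_j\le2$, then
$\norm{V_k}{\infty}\lesssim4^{\max\{j,k\}}$ for every $k\ge0$.
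\item At most two indices $j$ satisfy $1\le H_j\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H_j\ge1$, then \eqref{eq:Phi} and \eqref{eq:sobolev} give
\begin{equation*}
    2^{j\kappa}\le\int_{\{|\eta|>4^j\}}|\eta|^s\dd
       \le2^{-4js}\int|\eta|^{3s}\dd\lesssim2^{-4js}D^3.
\end{equation*}
This is (i), because $\kappa+4s=3\mu s$.

If $H_j\le2$, split $\eta$ at the height $2\cdot4^j$. By
\eqref{eq:Phi}, the upper part has $L^s$ norm at most
$C2^{j\kappa/s}=C2^{j(2-3/s)}$. Therefore
\begin{equation*}
    \norm{\eta_k}{\infty}\lesssim4^j+2^{3k/s}2^{j(2-3/s)}\lesssim4^{\max\{j,k\}}.
\end{equation*}
Moreover, $\norm{\partial_zw_k}{\infty}\lesssim4^k\alpha_k$. By
\eqref{eq:J}, we have $\alpha_k\le1$ for $k\ge j$ and
$\alpha_k\le2^{\delta(j-k)}$ for $k<j$. This proves (ii).

Assertion (iii) follows from $H_{j+1}\le2^{-\kappa}H_j$ and
$\kappa>1/2$.
\end{proof}

\subsection{The vertical velocity}
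The next lemma lowers the degree of the quadratic pressure source from
$2$ to $s$.

\begin{lemma}\label{lem:det}
If $j>J$ and $H_j(t)\le2$, then
\begin{equation}\label{eq:det}
    \norm{\Delta_j\det\nabla_hu_h}{r}\lesssim2^{j(5-2s-3/r)}(d_j^*)^s.
\end{equation}
\end{lemma}
\begin{proof}
Put $M=\nabla_hu_h$, $q_1=2r/s$ and $q_2=2r/(2-s)$, so that
$1/q_1+1/q_2=1/r$. By the support condition,
\begin{equation*}
    \norm{\Delta_j\det M}{r}
       \lesssim\sum_{k\ge j-3}\ \sum_{l\le k}\norm{M_k}{q_1}\norm{M_l}{q_2}.
\end{equation*}
Let $q\in\{q_1,q_2\}$, $k\ge j-3$ and $l\le k$. Then $sq/2\ge r$. Using
\eqref{eq:CZplane}, \eqref{eq:blocks} and
Lemma~\ref{lem:dichotomy}(ii), we find
\begin{equation*}
    \norm{M_l}{q}\lesssim\norm{V_l}{q}
       \le\norm{V_l}{sq/2}^{s/2}\norm{V_l}{\infty}^{1-s/2}
       \lesssim2^{l(1/2-3/q)}\,d_l^{s/2}\,2^{k(2-s)}.
\end{equation*}
By \eqref{eq:exponents}, $q_2>14$. Thus $1/2-3/q_2>1/4>\delta$, and the
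sum over $l$ is dominated by a geometric series. We obtain
\begin{equation*}
    \norm{\Delta_j\det M}{r}\lesssim\sum_{k\ge j-3}2^{k(5-2s-3/r)}(d_k^*)^s.
\end{equation*}
Now \eqref{eq:envelope} and \eqref{eq:delta} give \eqref{eq:det}.
\end{proof}

\begin{lemma}\label{lem:w}
Let $j>J$. For almost every $t$ with $H_j(t)\le2$,
\begin{equation}\label{eq:w}
    \frac{\mathrm{d}}{\mathrm{d}t}\bigl(2^{j\kappa}y_j^s\bigr)+c\,(2^{j\mu}y_j)^s
       \le C\eps^{s-1}(d_j^*)^s+K2^{-j}N.
\end{equation}
\end{lemma}
\begin{proof}
We estimate the equation for $w_j$ in $L^r$.

\step{Step 1. The localized equation.}
The trace of $\nabla_hu_h$ is $-\partial_zw$. The divergence of
\eqref{eq:forced} can therefore be written as
\begin{equation*}
    -\Delta p=2\,\partial_zu\cdot\nabla w-2\det\nabla_hu_h-\Div F.
\end{equation*}
Let $U=\sum_{k\le j}u_k$ and $P_j=\partial_z(-\Delta)^{-1}\Delta_j$.
The operator $P_j$ has norm at most $C2^{-j}$ on every $L^q$. We have
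\begin{equation}\label{eq:wj}
    \partial_tw_j+U\cdot\nabla w_j-\Delta w_j=E^1+E^2+E^3,
\end{equation}
where
\begin{align*}
    E^1&=\bigl(U\cdot\nabla w_j-\Delta_j(U\cdot\nabla w)\bigr)
         -\Delta_j\bigl((u-U)\cdot\nabla w\bigr)
         -2P_j(\partial_zu\cdot\nabla w),\\
    E^2&=2P_j\det\nabla_hu_h,\qquad
    E^3=e_3\cdot\Delta_jF+P_j\Div F.
\end{align*}

\step{Step 2. The three sources.}
Only the blocks $w_l$ with $l\le j+5$ enter the commutator in $E^1$. By
\eqref{eq:commutator} and \eqref{eq:blocks}, its $L^a$ norm is at most
\begin{equation*}
    C2^{-j}\sum_{k\le j}2^{k/s}d_k\sum_{l\le j+5}2^{l(2-3/a)}\alpha_l
       \lesssim2^{j(\tau-1)}\alpha_j^*d_j^*.
\end{equation*}
Lemma~\ref{lem:bilinear} gives the same bound for the other two terms
of $E^1$. The spectrum of $E^1$ lies in $|\xi|\le C2^j$, so passing
from $L^a$ to $L^r$ costs $2^{j(3/a-3/r)}$. For $E^2$ we use
Lemma~\ref{lem:det}. For $E^3$ we use the compact support of $F$, which
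gives $\|\nabla^3F\|_r\le KN$. Altogether,
\begin{equation}\label{eq:sources}
    2^{j(3/r-1)}\|E^1+E^2+E^3\|_r
      \le C\eps\,2^{j/s}d_j^*+C2^{-j\kappa}(d_j^*)^s+K2^{-2j}N.
\end{equation}

\step{Step 3. The energy estimate.}
H\"older's and Bernstein's inequalities give, when $w_j\not\equiv0$,
\begin{equation*}
    \int_{\{w_j\ne0\}}|w_j|^{r-2}|\nabla w_j|^2\dd
       \ge\norm{\nabla w_j}{r}^2\norm{w_j}{r}^{r-2}\ge c\,4^j\norm{w_j}{r}^r.
\end{equation*}
Test \eqref{eq:wj} with $|w_j|^{r-2}w_j$, and use $\Div U=0$,
\eqref{eq:parts} and \eqref{eq:sources}. Where $y_j>0$, we get
\begin{equation*}
    y_j'+c\,4^jy_j\le C\eps\,2^{j/s}d_j^*+C2^{-j\kappa}(d_j^*)^s+K2^{-2j}N.
\end{equation*}
Multiply by $s2^{j\kappa}y_j^{s-1}$. On the left we use
$\kappa+2=\mu s$. In the first term on the right, the identity
$\kappa+1/s=\mu(s-1)$ gives
$2^{j(\kappa+1/s)}y_j^{s-1}\le d_j^{s-1}$. In the other two terms we
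use $y_j\lesssim\eps$ and $\kappa<1$. Since $\eps\le\eps^{s-1}$, this
proves \eqref{eq:w} where $y_j>0$. The left side of \eqref{eq:w}
vanishes almost everywhere on $\{y_j=0\}$.
\end{proof}

\subsection{The coupled functional}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\chi$ equal one on $[0,1]$, vanish on $[2,\infty)$, and be affine
in between. Set
\begin{equation*}
    B(t)=\sum_{j>J}\chi(H_j)\,2^{j\kappa}y_j^s.
\end{equation*}
On a compact subinterval of $[t_1,T)$, we have $H_j=0$ for all large
$j$, and the $W^{1,1}$ norm of $y_j$ decays faster than any power of
$2^{-j}$. Hence $B$ is locally absolutely continuous, and the series
can be differentiated term by term.

\step{Step 1. The derivative of the cutoffs.}
For almost every $t$, the derivative of $\chi(H_j)$ vanishes unless
$1\le H_j\le2$. By Lemma~\ref{lem:dichotomy}(iii), at most two indices
are involved. The weight $2^{j\kappa}$ cancels the normalization in
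\eqref{eq:H}. Thus \eqref{eq:J} and \eqref{eq:Alambda} give
\begin{equation}\label{eq:switch}
    \sum_{j>J}\Bigl|\frac{\mathrm{d}}{\mathrm{d}t}\chi(H_j)\Bigr|\,2^{j\kappa}y_j^s
      \le\sum_{\substack{j>J\\1\le H_j\le2}}|A_{4^j}'|\,y_j^s
      \le C\eps^s(D+X)+KN(1+A).
\end{equation}

\step{Step 2. The frequencies removed by the cutoffs.}
If $\chi(H_j)<1$, then $H_j\ge1$, and $2^{j\mu s}\lesssim D$ by
Lemma~\ref{lem:dichotomy}(i). Summing a geometric series, we obtain
\begin{equation}\label{eq:removed}
    \sum_{j>J}\bigl(1-\chi(H_j)\bigr)(2^{j\mu}y_j)^s\le C\eps^sD.
\end{equation}

\step{Step 3. Absorption.}
Lemma~\ref{lem:w} applies whenever $\chi(H_j)>0$. Multiply
\eqref{eq:w} by $\chi(H_j)$ and sum over $j>J$. With
\eqref{eq:envelope}, \eqref{eq:switch} and \eqref{eq:removed}, this
yields
\begin{equation*}
    B'+cY\le C\eps^{s-1}(D+X)+KN(1+A).
\end{equation*}
Add \eqref{eq:A} and insert \eqref{eq:X}. The result is
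\begin{equation*}
    (A+B)'+c_1(D+Y)\le C_1\eps^{s-1}(D+Y)+KN(1+A),
\end{equation*}
where $c_1$ and $C_1$ depend only on $a$. Fix $\eps\in(0,1/2)$ with
$C_1\eps^{s-1}\le c_1/2$. Since $N\in L^1(I)$, Gronwall's inequality
bounds $A+B$ on $I$ and gives $D+Y\in L^1(I)$. By \eqref{eq:X},
\begin{equation}\label{eq:Xintegrable}
    \int_IX\,\mathrm{d}t<\infty.
\end{equation}

\step{Step 4. Boundedness.}
The energy bound and \eqref{eq:blocks} give
\begin{equation*}
    \norm{u}{\infty}\le K\sum_{k\ge0}\min\bigl\{2^{3k/2},\,2^{-k/s'}X^{1/s}\bigr\}
       \le KX^{3/(5s-2)}.
\end{equation*}
Since $s>8/5$, we have $6/(5s-2)<1$. Hence $u\in L^2(I;L^\infty)$ by
\eqref{eq:Xintegrable}. The product estimate
$\norm{u\otimes u}{H^2}\lesssim\norm{u}{\infty}\norm{u}{H^2}$ leads to
\begin{equation*}
    \frac{\mathrm{d}}{\mathrm{d}t}\norm{u}{H^2}^2
       \le C\norm{u}{\infty}^2\norm{u}{H^2}^2+2\norm{F}{H^2}\norm{u}{H^2}.
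\end{equation*}
A second use of Gronwall's inequality gives $u\in L^\infty(I;H^2)$, and
so $u$ is bounded.
\end{proof}

\begin{remark}\label{rem:constants}
The size of the solution enters only through $K$, which multiplies
lower-order terms. For this reason the threshold $\eps$ does not depend
on the two uncontrolled components.
\end{remark}

\section{The proofs of Theorems~\ref{thm:local} and~\ref{thm:global}}\label{sec:proofs}
We cut off the solution in a shell that contains no singular point.
This device goes back to Neustupa and Penel \cite{NP}. The shell may be
very thin, so we first check that a cutoff does not increase
\eqref{eq:seminorm}.

\subsection{Localization}
\begin{lemma}\label{lem:cutoff}
Let $7/4\le a<2$.
\begin{enumerate}
\item If $Z\in L^\infty(I;H^1)$ is supported in a fixed ball, then
$[Z]_{a,I}=0$.
\item If $W\in L^\infty(I;L^2)$ and $\phi\in C_c^\infty(\R^3)$ with
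$0\le\phi\le1$, then $[\phi W]_{a,I}\le[W]_{a,I}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $0<3/a-1<1$. Assertion (i) follows from
$\norm{Z_j}{a}\lesssim2^{-j}\norm{\nabla Z}{a}$ for $j\ge1$.

For (ii), assume that $[W]_{a,I}<\infty$. If $n$ is large, then
$W^\sharp=\sum_{j>n}W_j$ belongs to $L^\infty(I;L^a)$. The function
$\phi(W-W^\sharp)$ is covered by (i). For $j>n+2$,
\eqref{eq:commutator} gives
\begin{equation*}
    \|\Delta_j(\phi W^\sharp)\|_a
       \le\norm{W_j}{a}+C2^{-j}\norm{\nabla\phi}{\infty}\|W^\sharp\|_a.
\end{equation*}
Multiply by $2^{j(3/a-1)}$, take the supremum in time, and let
$j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $a\ge7/4$, $e=e_3$ and $(x_0,t_0)=(0,0)$. After
decreasing $\varrho$, we also have
$\overline{Q_\varrho}\subset\mathcal O$. Let $\eps_a$ be the constant
of Proposition~\ref{prop:main}, and suppose that the origin is
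singular.

\step{Step 1. A regular shell and a first singular time.}
The singular points in $\overline{Q_\varrho}$ form a compact set. By
Lemma~\ref{lem:known}(i), its images under $(x,t)\mapsto|x|$ and
$(x,t)\mapsto t$ are compact null sets. We can therefore choose
$0<\varrho_1<\varrho_2<\varrho$ and $t_1\in(-\varrho^2,0)$ such that
there is no singular point in
\begin{equation*}
    \bigl(\overline\Sigma\times[t_1,0]\bigr)\cup
    \bigl(\overline{B_\varrho}\times\{t_1\}\bigr),
    \qquad\Sigma=\{\varrho_1<|x|<\varrho_2\}.
\end{equation*}
Let $T\in(t_1,0]$ be the first time after $t_1$ at which
$\overline{B_{\varrho_1}}$ contains a singular point $x_*$. Then
$|x_*|<\varrho_1$, and $\overline{B_{\varrho_2}}\times[t_1,T)$ consists
of regular points.

On the regular set, the spatial derivatives of $u$ are locally bounded.
The equation $-\Delta p=\Div\Div(u\otimes u)$ then places all spatial
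derivatives of $p$ locally in $L^{3/2}_tL^\infty_x$. By \eqref{eq:NS},
the same holds for $\partial_tu$ and its spatial derivatives.

\step{Step 2. The localized solution.}
Take $\phi\in C_c^\infty(B_{\varrho_2})$ with $0\le\phi\le1$ and
$\phi=1$ near $\overline{B_{\varrho_1}}$. The function
$u\cdot\nabla\phi$ has compact support in $\Sigma$ and mean zero.
Bogovskii's operator on $\Sigma$ is a linear right inverse of the
divergence. For every $n$, it is bounded from the mean-zero functions
of $H^n_0(\Sigma)$ into $H_0^{n+1}(\Sigma)$
\cite[Section~III.3]{Galdi}. Let $\zeta$ be the image of
$u\cdot\nabla\phi$, extended by zero. By Step~1,
\begin{equation*}
    \zeta\in L^\infty(t_1,0;H^n),\qquad
    \partial_t\zeta\in L^{3/2}(t_1,0;H^n)\qquad\text{for every }n.
\end{equation*}
The field $v=\phi u-\zeta$ is divergence-free. It solves
\eqref{eq:forced} on $(t_1,T)$ with pressure $\phi p$ and force
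\begin{equation*}
    F=-\partial_t\zeta+\Delta\zeta+(v\cdot\nabla)v-\phi(u\cdot\nabla)u
       -2(\nabla\phi\cdot\nabla)u-u\Delta\phi+p\nabla\phi.
\end{equation*}
This force vanishes outside $\overline\Sigma$, and hence belongs to
$L^{3/2}(t_1,T;H^3)$. Moreover, $v\in L^\infty(t_1,T;L^2)$, and $v$ is
locally absolutely continuous from $[t_1,T)$ into each $H^n$.

\step{Step 3. Conclusion.}
We have $v\cdot e_3=\phi W-\zeta\cdot e_3$. Lemma~\ref{lem:cutoff} and
\eqref{eq:hyp} give $[v\cdot e_3]_{a,(t_1,T)}\le\eps_a$. By
Proposition~\ref{prop:main}, $v$ is bounded. Since $v=u$ in
$B_{\varrho_1}$, Lemma~\ref{lem:backward} shows that $(x_*,T)$ is
regular. This contradicts the choice of $x_*$.
\end{proof}

\subsection{The Cauchy problem}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
There is a global suitable Leray--Hopf solution with the same initial
data, and it agrees with $u$ before $T^*$; see \cite{Lemarie}. We
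denote it by $u$ as well. Since $|u|^3+|p|^{3/2}$ is integrable on
$\R^3\times(0,2T^*)$, Lemma~\ref{lem:known}(ii) bounds $u$ outside a
large ball for $t$ close to $T^*$. If every point $(x,T^*)$ were
regular, compactness would bound $u$ on all of $\R^3$ near $T^*$, and
the strong solution would continue. So some point $(x_0,T^*)$ is
singular. Apply Theorem~\ref{thm:local} there, with $W=u\cdot e$ and
$\varrho^2<T^*-t$. This gives \eqref{eq:lower}, and the last assertion
follows on letting $t\to T^*$.
\end{proof}

\section{Consequences and endpoint remarks}\label{sec:consequences}
\subsection{Conditions on the gradient and weaker norms}
In the first two corollaries, $(u,p)$ is a suitable weak solution in
$\mathcal O$, $(x_0,t_0)\in\mathcal O$,
$\overline{Q_\varrho(x_0,t_0)}\subset\mathcal O$, and
$I=(t_0-\varrho^2,t_0)$.

\begin{corollary}\label{cor:gradient}
There is an absolute constant $\eps_*>0$ such that $(x_0,t_0)$ is
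regular whenever, for some unit vector $e$,
\begin{equation}\label{eq:gradient}
    \limsup_{\lambda\to\infty}\ \esssup_{t\in I}\
    \lambda\,\bigl|\{x\in B_\varrho(x_0):|\nabla(u\cdot e)(x,t)|>\lambda\}\bigr|^{2/3}
    \le\eps_*.
\end{equation}
\end{corollary}
\begin{proof}
Let $W=\phi\,u\cdot e$, where $\phi\in C_c^\infty(B_\varrho(x_0))$
satisfies $0\le\phi\le1$ and equals one on $B_{\varrho/2}(x_0)$. Write
$\nabla W=g^1+g^2$, where $g^1$ is the restriction of
$\phi\nabla(u\cdot e)$ to $\{|\nabla(u\cdot e)|>\lambda_0\}$. If
$\lambda_0$ is large, then $\|g^1\|_{L^{3/2,\infty}}\le2\eps_*$ for
almost every $t$. The function $g^2$ has compact support and lies in
$L^\infty(I;L^2)$. With $a=7/4$ and $j\ge1$, the weak Young inequality
gives
\begin{equation*}
    2^{j(3/a-1)}\norm{W_j}{a}\lesssim2^{j(3/a-2)}\norm{\nabla W_j}{a}
       \lesssim\eps_*+2^{-2j/7}\|g^2\|_a.
\end{equation*}
Thus $[W]_{7/4,I}\le C\eps_*$, and Theorem~\ref{thm:local} applies on
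$Q_{\varrho/2}(x_0,t_0)$.
\end{proof}

Condition \eqref{eq:gradient} holds if $\nabla(u\cdot e)$ is small in
$L^\infty_tL^{3/2,\infty}_x$. An example is the bound
$|\nabla(u\cdot e)|\le c\,|x-\xi(t)|^{-2}$, with $c$ a small absolute
constant and $\xi(t)$ an arbitrary path. The condition also holds, with
no restriction on size, if the functions $|\nabla(u\cdot e)(t)|^{3/2}$
are uniformly integrable.

If a component is bounded in one of our spaces, it need only be small
in the weakest critical norm.

\begin{corollary}\label{cor:weak}
For $1\le a<2$ and $M>0$ there is $c(a,M)>0$ with the following
property. Suppose that $u\cdot e=W$ on $Q_\varrho(x_0,t_0)$, where
$W\in L^\infty(I;L^2)$ and
\begin{equation*}
    [W]_{a,I}\le M,\qquad [W]_{\infty,I}\le c(a,M).
\end{equation*}
Then $(x_0,t_0)$ is regular.
\end{corollary}
\begin{proof}
Let $b=(a+2)/2$. H\"older's inequality gives
$[W]_{b,I}\le[W]_{a,I}^{a/b}[W]_{\infty,I}^{1-a/b}$. Apply
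Theorem~\ref{thm:local} with the exponent $b$.
\end{proof}

The second hypothesis follows from smallness of $W$, uniformly in time,
in any of the spaces $\dot H^{1/2}$, $L^3$ or
$\dot B^{-1}_{\infty,\infty}$.

\begin{corollary}\label{cor:limit}
Under the assumptions of Theorem~\ref{thm:global}, no component
$u(t)\cdot e$ converges in $\dot W^{\sigma,3/(1+\sigma)}$ as
$t\to T^*$, for any $1/2<\sigma<2$.
\end{corollary}
\begin{proof}
Let $a=3/(1+\sigma)$, and suppose that $u(t)\cdot e\to\Theta$ in
$\dot W^{\sigma,a}$. By density of Schwartz functions,
$2^{j\sigma}\norm{\Theta_j}{a}\to0$. Hence
\begin{equation*}
    [u\cdot e]_{a,(t,T^*)}
       \lesssim\sup_{t<t'<T^*}\norm{u(t')\cdot e-\Theta}{\dot W^{\sigma,a}}.
\end{equation*}
The right side tends to zero as $t\to T^*$, contrary to
\eqref{eq:lower}.
\end{proof}

\subsection{The restriction on the exponent and the role of smallness}
Three estimates produce the chain $a<s<m<r<2$ in \eqref{eq:exponents}.
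The bound \eqref{eq:G-besov} for the test function uses $a<s$. The
bound \eqref{eq:eta-besov} for the vorticity uses $m<r$. The recovery
\eqref{eq:BS} of the velocity uses $r<2$, since it rests on Sobolev's
inequality in the plane. No choice of exponents remains when $a=2$.
This is a limit of the argument, and we do not assert that the theorems
fail for $a\ge2$. Whether the logarithm in \eqref{eq:CGZ} can be
removed in $\dot H^{1/2}$ itself is not decided here.

Smallness is used to absorb the sources in Step~3 of the proof of
Proposition~\ref{prop:main}. For the full velocity, \cite{ESS} passes
from a small bound to a large one by backward uniqueness for the
vorticity. We have no substitute for that step, because the equation
for one component contains the pressure of the whole flow. The
one-component form of \cite{ESS} asked for in \cite{CGZ} is therefore
not proved in this paper.

\begin{thebibliography}{99}
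\small

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg,
Partial regularity of suitable weak solutions of the Navier--Stokes equations,
\emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CW} D.~Chae and J.~Wolf,
On the Serrin-type condition on one velocity component for the Navier--Stokes equations,
\emph{Arch. Ration. Mech. Anal.} 240 (2021), 1323--1347.

\bibitem{CGZ} J.-Y.~Chemin, I.~Gallagher and P.~Zhang,
Some remarks about the possible blow-up for the Navier--Stokes equations,
\emph{Comm. Partial Differential Equations} 44 (2019), 1387--1405; arXiv:1807.09939.

\bibitem{CZ} J.-Y.~Chemin and P.~Zhang,
On the critical one component regularity for 3-D Navier--Stokes system,
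\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 131--167.

\bibitem{CZZ} J.-Y.~Chemin, P.~Zhang and Z.~Zhang,
On the critical one component regularity for 3-D Navier--Stokes system: general case,
\emph{Arch. Ration. Mech. Anal.} 224 (2017), 871--905.

\bibitem{CS1} A.~Cheskidov and R.~Shvydkoy,
The regularity of weak solutions of the 3D Navier--Stokes equations in $B^{-1}_{\infty,\infty}$,
\emph{Arch. Ration. Mech. Anal.} 195 (2010), 159--169.

\bibitem{CS2} A.~Cheskidov and R.~Shvydkoy,
A unified approach to regularity problems for the 3D Navier--Stokes and Euler equations:
the use of Kolmogorov's dissipation range,
\emph{J. Math. Fluid Mech.} 16 (2014), 263--273.

\bibitem{ESS} L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak,
$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness,
\emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{Galdi} G.~P.~Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations.
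Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GXZ} M.~Guo, S.~Xiong and C.~Zhao,
A critical one-component regularity criteria for the three-dimensional Navier--Stokes equations,
arXiv:2609.34637, 2026.

\bibitem{HLLZ} B.~Han, Z.~Lei, D.~Li and N.~Zhao,
Sharp one component regularity for Navier--Stokes,
\emph{Arch. Ration. Mech. Anal.} 231 (2019), 939--970.

\bibitem{Houamed} H.~Houamed,
About some possible blow-up conditions for the 3-D Navier--Stokes equations,
\emph{J. Differential Equations} 275 (2021), 116--138.

\bibitem{KangNguyen} K.~Kang and D.~D.~Nguyen,
Local regularity criteria in terms of one velocity component for the Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 25 (2023).

\bibitem{KRZ} I.~Kukavica, W.~Rusin and M.~Ziane,
An anisotropic partial regularity criterion for the Navier--Stokes equations,
\emph{J. Math. Fluid Mech.} 19 (2017), 123--133.

\bibitem{Lemarie} P.~G.~Lemari\'e-Rieusset,
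\emph{The Navier--Stokes Problem in the 21st Century}, CRC Press, 2016.

\bibitem{Lin} F.~Lin,
A new proof of the Caffarelli--Kohn--Nirenberg theorem,
\emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{LiuLuo} C.~Liu and W.~Luo,
Liouville theorems for the stationary Navier--Stokes equations under partial component conditions,
arXiv:2610.34780, 2026.

\bibitem{LYZ} W.~Luo, Z.~Yin and P.~Zheng,
On the critical one components regularity for the 3-D Navier--Stokes system in
$L^p_T(\dot B^{1/2+2/p}_{2,\infty})$ spaces, arXiv:2607.01587, 2026.

\bibitem{NP} J.~Neustupa and P.~Penel,
Regularity of a suitable weak solution to the Navier--Stokes equations as a consequence of
regularity of one velocity component, in \emph{Applied Nonlinear Analysis},
Kluwer/Plenum, 1999, 391--402.

\bibitem{ONeil} R.~O'Neil,
Convolution operators and $L(p,q)$ spaces,
\emph{Duke Math. J.} 30 (1963), 129--142.

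\bibitem{Serrin} J.~Serrin,
On the interior regularity of weak solutions of the Navier--Stokes equations,
\emph{Arch. Ration. Mech. Anal.} 9 (1962), 187--195.

\bibitem{WWZ} W.~Wang, D.~Wu and Z.~Zhang,
Scaling-invariant Serrin criterion via one velocity component for the Navier--Stokes equations,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024), 159--185.

\bibitem{Yu} R.~Yu,
Finite-scale one-component regularity via harmonic pressure for the 3D Navier--Stokes equations,
arXiv:2606.08352, 2026.

\end{thebibliography}

\end{document}
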